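# A short proof of the degrees-of-freedom region of the MIMO 2×2 network with nine messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Varanasi determined the degrees-of-freedom (DoF) region of the constant MIMO network with two transmitters, two receivers and all nine possible messages. We give a short, self-contained proof. Achievability follows from a dimension count and a union bound, which treat all antenna numbers and all points of the region at once. The proof needs no symbol extensions, exceptional antenna configurations, polyhedral elimination or Diophantine approximation. It also covers real channels.

## 1. Introduction

### The theorem

Let $\mathbb F$ be $\mathbb C$ or $\mathbb R$, and let $\kappa=\dim_{\mathbb R}\mathbb F$. Transmitter $t$ has $M_t$ antennas. Receiver $r$ has $N_r$ antennas and observes

$$Y_r=H_{r1}X_1+H_{r2}X_2+Z_r\qquad(r=1,2).$$

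The matrices $H_{rt}\in\mathbb F^{N_r\times M_t}$ are constant and known to all nodes. The noises are independent standard Gaussian vectors, and the total average power is at most $\rho$.

There are nine independent messages $W_{rt}$, with $r,t\in\{1,2,\ast\}$. Message $W_{rt}$ is wanted by receiver $r$ and known to transmitter $t$, where $\ast$ means "both". In [1], our $W_{r\ast},W_{\ast t},W_{\ast\ast}$ are called $W_{0r},W_t,W_0$.

Let $\mathcal C(\rho)$ be the capacity region, and put $L(\rho)=\frac{\kappa}{2}\log\rho$. As in [1], the DoF region consists of the $d\in\mathbb R_+^9$ such that

$$\omega\cdot d\le\limsup_{\rho\to\infty}\ \sup_{R\in\mathcal C(\rho)}\frac{\omega\cdot R}{L(\rho)}\qquad\text{for all }\omega\in\mathbb R_+^9 .$$

Write $\bar r=3-r$ and $M=M_1+M_2$. Let $\sigma$ be the sum of all nine $d_{rt}$, and let $D_r=\sum_{t\in\{1,2,\ast\}}(d_{rt}+d_{\ast t})$ be the total wanted by receiver $r$.

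**Theorem.** *Suppose the channel coefficients are independent and have continuous (atomless) distributions. Almost surely, the DoF region is the set of $d\in\mathbb R_+^9$ such that, for all $r,t\in\{1,2\}$,*

$$D_r+d_{\bar r t}\le\max(M_t,N_r),\tag{1}$$

$$D_r\le N_r,\tag{2}$$

$$d_{1t}+d_{2t}+d_{\ast t}\le M_t,\tag{3}$$

$$\sigma\le\min(M,\,N_1+N_2).\tag{4}$$

For $\mathbb F=\mathbb C$ this is the main theorem of Wang and Varanasi [1, Theorem 3].

### Previous work

The four-message special case is the X channel, where interference alignment was developed by Maddah-Ali, Motahari and Khandani [2] and by Jafar and Shamai [3]. Jafar and Shamai proved the outer bound for that case and achieved its integer points. Cadambe, Jafar and Wang [4] achieved $4/3$ DoF on the constant complex scalar X channel by asymmetric complex signaling. Agustin and Vidal [5] obtained the sum DoF for all antenna numbers and conjectured the X-channel region.

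The only proof of the full theorem that I know is that of [1]. Its converse adapts the Z-channel bound of [3]. Its achievability has three stages:

1. A linear scheme is analyzed at integer points.
2. Eight auxiliary variables are eliminated, with an appeal to an exhaustive enumeration of cases (Appendix A).
3. Fractional points are treated by symbol extension, which makes the channel matrices non-generic. One class of antenna configurations is shown to fail and is repaired by asymmetric complex signaling (Lemmas 1 and 2). The other configurations are stated not to fail (Remark 2), and the analysis is then carried over to nine messages (Lemma 12).

### What is new

The contribution is the achievability proof. We send symbols from a *fixed* integer alphabet along a *growing* number of random beams. A decoding error then has one of boundedly many types, so a union bound reduces decodability to a counting condition: no relevant subspace holds more symbols than its dimension allows. That condition (Proposition 4) is verified in the original, unextended signal space, for arbitrary real $d$.

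Stage 3 above is therefore unnecessary, and stage 2 becomes the few lines of Lemma 1. The same proof gives the case $\mathbb F=\mathbb R$, which [1] does not cover and where asymmetric complex signaling is unavailable.

Sections 2 and 3 contain the whole proof. They use only linear algebra, elementary probability and textbook information theory. Section 4 is an optional complement showing that linear schemes also suffice over $\mathbb C$. I do not address the side results of [1] on exact extension lengths or on when asymmetric signaling is necessary.

### Credit for ideas

The converse is a direct form of the argument in [3]. The kinds of beams and their greedy allocation come from [1, 3]. Making part of a message public is due to Han and Kobayashi [6].

Sending integer symbols along more directions than there are antennas is the idea of real interference alignment [7], whose MIMO versions [8, 9] rely on Diophantine approximation. Fixed alphabets with many digits appear in the self-similar inputs of [10, 11]. The counting condition is analogous to Rado's condition [12] and to the pencil condition of [13]. No result of these papers is used below.

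## 2. Converse

We need only that each $H_{rt}$ has full rank. Consider codes of length $m$, and write $X=(X_1,X_2)$. Let $A$ be a fixed matrix and $\tilde Z$ a fixed linear function of the noises. Over the whole block,

$$h(AX+\tilde Z)\le m\bigl(L(\rho)\operatorname{rank}A+O(1)\bigr).\tag{5}$$

To see this, rotate so that only $\operatorname{rank}A$ coordinates contain signal. Then apply the Gaussian maximum-entropy bound and Jensen's inequality to each coordinate.

Fano's inequality and (5) give (2) when applied to $Y_r$, and (4) when applied to $(Y_1,Y_2)$. For (3), pool the receivers and reveal the other six messages. These determine $X_{\bar t}$, and the remaining channel has rank at most $M_t$.

For (1), let $U$ be the six messages wanted by receiver $r$, let $W=W_{\bar rt}$, and let $V$ be the remaining two messages. By Fano's inequality and the chain rule,

$$\begin{aligned}
m(R_U+R_W)-o(m)&\le I(U;Y_r\mid V)+I(W;Y_r,Y_{\bar r}\mid U,V)\\
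&=I(U,W;Y_r\mid V)+I(W;Y_{\bar r}\mid Y_r,U,V).
\end{aligned}$$

By (5), the first term contributes at most $N_r$ DoF.

For the second term, let $\Pi$ be the orthogonal projection onto $\ker H_{rt}$, and let $H_{rt}^{+}$ be the pseudoinverse. Since $(U,V)$ determines $X_{\bar t}$, the conditioning determines

$$H_{rt}^{+}(Y_r-H_{r\bar t}X_{\bar t})=(I-\Pi)X_t+H_{rt}^{+}Z_r .$$

Subtracting known quantities from $Y_{\bar r}$ therefore leaves

$$H_{\bar rt}\Pi X_t+Z_{\bar r}-H_{\bar rt}H_{rt}^{+}Z_r .$$

By (5), the second term contributes at most $\operatorname{rank}\Pi=(M_t-N_r)^+$ DoF. The total is $\max(M_t,N_r)$, which proves (1). ∎

## 3. Achievability

Fix $d$ satisfying (1)–(4). We may assume $N_r\le M$ by discarding receive antennas. This preserves (1)–(4), because every left side is at most $\sigma\le M$.

Let $E=E_1\oplus E_2$ be the joint input space, where $E_t=\mathbb F^{M_t}$, and put $E_\ast=E$. Let $\pi_1,\pi_2$ be the projections onto $E_1,E_2$. For $q=(q_1,q_2)\in\mathbb R^2$, put $\pi_q=q_1\pi_1+q_2\pi_2$.

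Let $H_r=[H_{r1}\ H_{r2}]$ and $K_r=\ker H_r$. Almost surely all $H_r$ and $H_{rt}$ have full rank. Then

$$\dim K_r=k_r:=M-N_r,\qquad \dim(K_r\cap E_t)=(M_t-N_r)^+\quad(t=1,2).$$

Hence $\dim\pi_tK_r=k_r-(M_{\bar t}-N_r)^+=\min(k_r,M_t)$. We will use this in the form

$$\pi_tK_r\ne E_t\quad\Longrightarrow\quad\dim\pi_tK_r=k_r.\tag{6}$$

### 3.1 The scheme

Fix an integer $Q\ge2$, and let $n$ be large. All symbols lie in $\{1,\dots,Q\}$. The input $X\in E$, before scaling, is a sum of contributions from *beams* $v$. The beams fall into the following classes, where $r\in\{1,2\}$ and $t\in\{1,2,\ast\}$.

| Class | Subspace | Weight | Contribution to $X$ | Wanted by |
|---|---|---|---|---|
| public, from $t$ | $E_t$ | $p_t$ | $sv$ | both receivers |
| nulled, from $t$ to $r$ | $K_{\bar r}\cap E_t$ | $z_{rt}$ | $sv$ | receiver $r$ |
| paired, to $r$ | $K_{\bar r}$ | $a_r$ | $s_1\pi_1v+s_2\pi_2v$ | receiver $r$ |

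A class of weight $\alpha$ has $\lfloor n\alpha\rfloor$ beams. They are drawn once, independently, from the standard Gaussian distribution on the subspace of the class.

A public or nulled beam carries one symbol $s$, known to transmitter $t$. A paired beam carries a symbol $s_1$ from transmitter 1 and a symbol $s_2$ from transmitter 2. Thus each transmitter can form its own component of $X$.

At the unintended receiver, a nulled beam vanishes. A paired beam satisfies $H_{\bar r}\pi_2v=-H_{\bar r}\pi_1v$, so it arrives there as

$$(s_1-s_2)\,H_{\bar r}\pi_1v.\tag{7}$$

Choose the weights greedily:

$$\begin{aligned}
z_{rt}&=\min\{d_{rt},\ (M_t-N_{\bar r})^+\}\qquad(t=1,2),\\
a_r&=\min\{d_{r1}-z_{r1},\ d_{r2}-z_{r2},\ k_{\bar r}-z_{r1}-z_{r2}\},\\
z_{r\ast}&=\min\{d_{r\ast},\ k_{\bar r}-z_{r1}-z_{r2}-a_r\}.
\end{aligned}$$

These are nonnegative, since $K_{\bar r}\cap E_1$ and $K_{\bar r}\cap E_2$ are independent subspaces of $K_{\bar r}$. Everything else is sent publicly:

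$$\begin{aligned}
p_t&=d_{\ast t}+\sum_{r=1,2}(d_{rt}-z_{rt}-a_r)\qquad(t=1,2),\\
p_\ast&=d_{\ast\ast}+\sum_{r=1,2}(d_{r\ast}-z_{r\ast}).
\end{aligned}$$

Share the public beams among the messages according to these sums. Each message $W_{rt}$ then has $nd_{rt}-O(1)$ symbols.

**Lemma 1.** *Put $u_r=z_{r1}+z_{r2}+z_{r\ast}+a_r$. For $r,t\in\{1,2\}$,*

$$u_r\le k_{\bar r},\tag{8}$$

$$p_t+z_{1t}+z_{2t}+a_1+a_2\le M_t,\tag{9}$$

$$\sigma-u_r\le N_{\bar r}.\tag{10}$$

*Proof.* Inequality (8) holds by construction, and (9) is (3). If $u_r=k_{\bar r}$, then (10) says $\sigma\le M$. Otherwise, neither $a_r$ nor $z_{r\ast}$ equals the last entry of its minimum. So $z_{r\ast}=d_{r\ast}$ and $a_r=\min_{t=1,2}(d_{rt}-z_{rt})$, and

$$\sigma-u_r=D_{\bar r}+\max_{t=1,2}\bigl(d_{rt}-(M_t-N_{\bar r})^+\bigr)^+\le N_{\bar r}$$

by (1) and (2). ∎

### 3.2 The dimension count

By symmetry we consider receiver 1. For a subspace $B\subseteq E$, define

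$$\ell(B)=\dim_{\mathbb R}\{q\in\mathbb R^2:\ \pi_qK_2\subseteq B\}\in\{0,1,2\},$$

$$w(B)=\ell(B)\,a_1+\sum_{t:\ E_t\subseteq B}p_t+\sum_{t:\ K_2\cap E_t\subseteq B}z_{1t},$$

where $t$ ranges over $\{1,2,\ast\}$. Informally, $w(B)$ is the weight of the symbols wanted by receiver 1 that can vary while the input moves only within $B$. The function $w$ is increasing, so (10) gives

$$w(B)+a_2\le w(E)+a_2=\sigma-u_2\le N_1.\tag{11}$$

**Lemma 2.** *Every subspace $B$ satisfies $w(B)\le\dim B$. If $B$ contains $E_1$ or $E_2$, then $w(B)+a_2\le\dim B$.*

*Proof.* Write $\ell=\ell(B)$. If $B=E$, use (11) and $N_1\le M$.

Suppose $B$ contains exactly one of $E_1,E_2$, say $B=E_1\oplus B'$ with $B'\subsetneq E_2$. Then $\ell\ge1$, and $p_1+z_{11}+a_1+a_2\le M_1$ by (9). It remains to bound the rest of $w(B)$ by $\dim B'$.

- If $\pi_2K_2\subseteq B'$, the rest is at most $a_1+z_{12}+z_{1\ast}\le k_2\le\dim B'$, by (8) and (6).
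- Otherwise $\ell=1$ and $K_2\not\subseteq B$. The only possible remaining term is $z_{12}\le\dim(K_2\cap E_2)$, and it occurs only if $K_2\cap E_2\subseteq B'$.

Suppose finally that $B$ contains neither $E_1$ nor $E_2$, so that no $p_t$ occurs.

- If $\ell=0$, then $K_2=\pi_{(1,1)}K_2\not\subseteq B$, so only $z_{11}$ and $z_{12}$ can occur. Those that occur are bounded by the dimensions of the independent subspaces $K_2\cap E_t$ of $B$.
- If $\ell\ge1$, then $w(B)\le\ell u_1\le\ell k_2$. Every $\pi_qK_2\subseteq B$ with $q\neq0$ has dimension $k_2$: either $\pi_q$ is invertible, or (6) applies. When $\ell=2$, moreover, $B\supseteq\pi_1K_2\oplus\pi_2K_2$. Hence $\dim B\ge\ell k_2$. ∎

By (7), the aligned interference at receiver 1 lies in $H_1\pi_1K_1=H_1P$, where

$$P=\pi_1K_1\oplus\pi_2K_1=K_1+\pi_1K_1 .$$

**Lemma 3.** *Fix a subspace $B\subseteq E$. Almost surely over $H_1$:*

*(a) $\dim H_1B=\min(N_1,\dim B)$;*

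*(b) either $B\cap P=0$, or $B+P$ contains $E_1$ or $E_2$.*

*Proof.* First let $H_1$ be standard Gaussian. Part (a) holds because a Gaussian matrix has full rank.

The law of $H_1$ is invariant under separate rotations of $E_1$ and $E_2$. So $\pi_1K_1$ and $\pi_2K_1$ are independent, uniformly distributed subspaces of $E_1$ and $E_2$. Thus $P$ has the law of the span of $\dim P$ independent Gaussian vectors, each drawn from $E_1$ or $E_2$. Adjoin these vectors to $B$ one at a time. Each almost surely raises the dimension, unless the current span already contains the $E_t$ from which it is drawn. This proves (b).

Now consider other distributions. Outside the zero set of a nonzero polynomial, Cramer's rule gives a basis of $K_1$ that is polynomial in $H_1$. So (a) and (b) are statements about ranks of polynomial matrices. These ranks are constant outside the zero set of some nonzero polynomial, and the Gaussian case shows that (a) and (b) hold there. Finally, a nonzero polynomial in independent atomless variables is almost surely nonzero, by induction on the number of variables. ∎

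Let $\mathcal B$ be the family of finite sums of the subspaces

$$E_t,\qquad K_2\cap E_t,\qquad \pi_qK_2\qquad(t\in\{1,2,\ast\},\ q\in\mathbb Z^2).$$

This family is countable and depends only on $H_2$, which is independent of $H_1$. So, almost surely, Lemma 3 holds for all $B\in\mathcal B$ at once. Fix a channel for which this statement and its counterpart for receiver 2 hold. This condition does not depend on $d$, $Q$ or $n$.

**Proposition 4.** *For every $B\in\mathcal B$,*

$$w(B)\le\dim H_1B\qquad\text{and}\qquad w(B)+a_2\le\dim H_1(B+P).$$

*Proof.* The first inequality follows from Lemma 2, Lemma 3(a) and (11).

If $B+P$ contains $E_t$ for some $t\in\{1,2\}$, apply the same three facts to $B+E_t\in\mathcal B$:

$$\dim H_1(B+P)\ge\dim H_1(B+E_t)\ge w(B+E_t)+a_2\ge w(B)+a_2 .$$

Otherwise $B\cap P=0$ by Lemma 3(b), and $\dim P=2k_1$ by (6). Since $\ker H_1\subseteq P$, Lemma 2 and (8) give

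$$\dim H_1(B+P)=\dim B+k_1\ge w(B)+a_2 .\qquad∎$$

### 3.3 The union bound

The *view* of receiver $r$ lists the symbols of all beams that it wants, together with the difference $s_1-s_2$ for each beam paired to $\bar r$. By (7), $H_rX$ is a linear function of this view. Constants below may depend on the channel, $d$ and $Q$, but not on $n$.

**Lemma 5.** *Define $\varepsilon$ by $\varepsilon^\kappa=(4Q)^{-n}/n$. With probability $1-O(1/n)$ over the beams, distinct views of receiver 1 give values of $H_1X$ at distance more than $\varepsilon$.*

*Proof.* Call the difference $e$ of two distinct views an *error pattern*. Its entry $e_j$ at beam $v_j$ is a pair of integers if the beam is paired to 1, and a single integer otherwise. Each integer has absolute value less than $2Q$. The corresponding difference of received points is

$$\Delta(e)=H_1\sum_jA_jv_j,\qquad
A_j=\begin{cases}
e_jI&\text{if }v_j\text{ is public, or nulled to }1,\\
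\pi_{e_j}&\text{if }v_j\text{ is paired to }1,\\
e_j\pi_1&\text{if }v_j\text{ is paired to }2.
\end{cases}$$

The *type* of $e$ is the set of pairs (class of $v_j$, $e_j$) with $e_j\ne0$, recorded without multiplicity. Since $Q$ is fixed, all types belong to a finite set that does not depend on $n$.

Fix a type that occurs, and let $S_j$ be the subspace from which $v_j$ is drawn. The type determines:

- the space $B=\sum A_jS_j\in\mathcal B$, where the sum omits the beams paired to 2;
- a flag $\chi$, equal to $1$ if some beam paired to 2 has $e_j\ne0$, and to $0$ otherwise;
- the support of the Gaussian vector $\Delta(e)$, which is $H_1B$ if $\chi=0$ and $H_1(B+P)$ if $\chi=1$.

Let $\delta$ be the dimension of this support. Then

$$0<w(B)+\chi a_2\le\delta.\tag{12}$$

The upper bound is Proposition 4. The lower bound holds because a nonzero entry of $e$ belongs to a class of positive weight, and that weight is counted. In particular, $\delta\ge1$.

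*Number of patterns.* The entry at a public or nulled beam vanishes unless the subspace of that beam lies in $B$. The entry at a beam paired to 1 lies in a fixed real subspace of dimension $\ell(B)$, so it has at most $(4Q)^{\ell(B)}$ possible values. The entries at beams paired to 2 vanish unless $\chi=1$. Hence the number of patterns of this type is at most

$$(4Q)^{n(w(B)+\chi a_2)}\le(4Q)^{n\delta}.$$

*Probability for one pattern.* Choose one beam for each element of the type. Their joint contribution to $\Delta(e)$ is a Gaussian vector whose law depends only on the type, and which has a bounded density on the $\delta$-dimensional support. Conditioning on the other beams gives

$$\Pr\bigl(\|\Delta(e)\|\le\varepsilon\bigr)\le C\varepsilon^{\kappa\delta}.$$

So the probability that some pattern of this type has $\|\Delta(e)\|\le\varepsilon$ is at most

$$C\bigl((4Q)^n\varepsilon^\kappa\bigr)^\delta=Cn^{-\delta}\le C/n .$$

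Summing over the boundedly many types proves the lemma. ∎

### 3.4 Conclusion

By Markov's inequality, $\sum_j\|v_j\|\le n^2$ with probability $1-O(1/n)$. For large $n$, fix beams that satisfy this bound and Lemma 5 at both receivers.

Scale the input by $n/\varepsilon$. Its power is then at most $\rho_n=(Qn^3/\varepsilon)^2$, and

$$L(\rho_n)=n\log(4Q)+O(\log n).$$

Distinct views now give received points at distance more than $n$. From a single channel use, each receiver therefore recovers its view with error probability at most $\Pr(\|Z_r\|\ge n/2)=o(1)$.

Take all symbols independent and uniform. By Fano's inequality, the symbols of $W_{rt}$ have mutual information at least $nd_{rt}\log Q-o(n)$ with the output of each receiver that wants this message. Give the nine messages independent random codebooks over many channel uses, and decode each while treating the others as noise. Shannon's random coding argument achieves all these rates simultaneously.

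Divide by $L(\rho_n)$ and let $n\to\infty$. This shows that

$$\frac{\log Q}{\log(4Q)}\,d$$

lies in the DoF region. The region is closed, so letting $Q\to\infty$ shows that it contains $d$. Together with Section 2, this proves the theorem. ∎

## 4. Complement: linear schemes

This section is not needed for the theorem. It shows that the same dimension count also yields linear schemes of the kind used in [1, 4].

**Proposition 6.** *For Lebesgue-almost every complex channel, every point of the DoF region is a limit of points achieved by real-linear precoding over finitely many channel uses, with zero-forcing receivers.*

*Proof.* We use a standard fact about semialgebraic dimension [14, Chapter 4]. If a semialgebraic family of subsets of $\mathbb R^m$ has a $p$-dimensional parameter set, and every member has codimension greater than $p$, then the union of the family has measure zero.

First enlarge $\mathcal B$ by allowing $q\in\mathbb R^2$. A sum of spaces $\pi_qK_2$ is either $0$, or $\pi_1K_2\oplus\pi_2K_2$, or a single $\pi_qK_2$ with $\|q\|=1$. So the enlarged $\mathcal B$ consists of finitely many families with at most one real parameter. For each $B$, the proof of Lemma 3 places the exceptional $H_1$ in a complex hypersurface, which has real codimension two. Hence, for almost every channel, Lemma 3 and Proposition 4 hold on the enlarged family.

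Now take $T\ge2$ channel uses and put $n=2T-2$. Use the scheme of Section 3.1 with real symbols, letting each beam be an $M\times T$ matrix whose columns lie in the subspace of its class. For a nonzero real error pattern $e$, define $B$, $\chi$ and $\delta\ge1$ as before. The equation $\Delta(e)=0$ imposes $2T\delta$ independent real linear conditions on the beams.

By (12), the patterns with given $B$ and $\chi$ lie in a real vector space of dimension at most $n\delta$. Since $B$ has at most one parameter, the patterns with a given $\delta$ form a semialgebraic set of dimension at most

$$n\delta+1<2T\delta .$$

So, for almost all beams, $\Delta(e)\neq0$ for every $e\ne0$, at both receivers.

Each receiver can therefore recover its view by a linear filter, up to additive noise of fixed variance. Each real symbol gives $1/(2T)$ DoF, so $W_{rt}$ obtains $(nd_{rt}-O(1))/(2T)$ DoF. This tends to $d_{rt}$ as $T\to\infty$. ∎
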